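\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\kk}{\mathbf k}

\begin{document}
\title[Absolute continuity for random dynamics with an affine core]{Absolute continuity for random interval homeomorphisms with an affine core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alsed\`a and Misiurewicz conjectured in 2014 that random iterations of two piecewise linear interval homeomorphisms, with endpoints repelling in average, have a singular invariant measure for typical slopes. We show that this is false when ``typical'' refers to Lebesgue measure. For the symmetric maps with slopes $a<1<b$, chosen with equal probabilities, the measure is absolutely continuous for almost every $(a,b)$ with $a>\frac12$ and $ab>1$, and the constant $\frac12$ cannot be lowered. The proof constructs a core random dynamics made of countably many affine contractions. It also gives a dimension formula and a criterion for absolute continuity, at typical slopes, for any number of maps and pieces.
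\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the regularity of invariant measures for random iterations of piecewise linear homeomorphisms of $[0,1]$. The basic model, due to Alsed\`a and Misiurewicz \cite{AM}, is the pair
\begin{equation}\tag{AM}
f_0(x)=\begin{cases}a_0x&(x\le x_0)\\ 1-b_0(1-x)&(x>x_0)\end{cases},\qquad
f_1(x)=\begin{cases}b_1x&(x\le x_1)\\ 1-a_1(1-x)&(x>x_1)\end{cases},
\end{equation}
where $0<a_i<1<b_i$, $x_0=\frac{b_0-1}{b_0-a_0}$ and $x_1=\frac{1-a_1}{b_1-a_1}$. At each step $f_i$ is applied with probability $p_i>0$. Suppose that both endpoints are \emph{repelling in average}:
\begin{equation}\label{eq:rep}
\sum_ip_i\log f_i'(0)>0,\qquad \sum_ip_i\log f_i'(1)>0 .
\end{equation}
Then exactly one probability measure $\mu$ on $(0,1)$ is invariant (or stationary), meaning that $\mu=\sum_ip_i(f_i)_*\mu$. It is either absolutely continuous or singular; see \cite{AM,GH,CS,BS1}. We speak of the \emph{symmetric family} when $a_0=a_1=a$, $b_0=b_1=b$ and $p_0=p_1=\frac12$. In this family \eqref{eq:rep} reads $ab>1$.

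Alsed\`a and Misiurewicz found that $\mu$ is the Lebesgue measure on the curve $\frac1a+\frac1b=2$, and conjectured that $\mu$ is singular for typical parameters (see also \cite[Section 1]{BS1}). Later results supported the conjecture. Bara\'nski and \'Spiewak proved singularity for certain resonant slopes \cite{BS1}, and then on an open set of parameters \cite{BS2}. Czernous and Szarek \cite{CzS} and Brad\'ik and Roth \cite{BR} proved it for residual sets in infinite-dimensional spaces of random homeomorphisms. We know of no earlier result that gives absolute continuity for (AM) on a set of slopes of positive measure.

For affine contractions much more is known. Solomyak \cite{So} showed that almost every Bernoulli convolution with ratio above $\frac12$ is absolutely continuous. Building on Hochman \cite{H} and Shmerkin \cite{Sh}, Saglietti, Shmerkin and Solomyak \cite{SSS} extended this to finitely many maps with unequal ratios. See also \cite{KK} for similarities that contract in average, the preprint \cite{O} for the dimension of all finitely generated self-similar measures on the line, and \cite{PRS} for attractors of piecewise linear contractions. The maps (AM) are neither affine nor contracting. They also commute near the endpoints, so exact overlaps are present at every parameter.

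Our starting point is the idea of a \emph{core random dynamics}, which Nakamura, Nakano, Toyokawa and Yano \cite{NNTY} introduced to prove arcsine laws when both sums in \eqref{eq:rep} vanish. Their two maps are mutually inverse outside a central interval, so excursions from it cancel. What remains is an i.i.d.\ dynamics on that interval, whose invariant measure generates the one of the whole system. Under \eqref{eq:rep} excursions do not cancel. We keep them as letters of a countable alphabet, and choose the core so that all of them act on it as affine contractions. In this way we disprove the conjecture, with ``typical'' understood in the sense of Lebesgue measure.

\subsection{Main results: typical absolute continuity}

\begin{theorem}\label{thm:AM}
Let $\mu$ be the invariant measure of \textup{(AM)}.
\begin{enumerate}
\item Fix $(p_0,p_1)$. Then $\mu$ is absolutely continuous for Lebesgue almost every $(a_0,a_1,b_0,b_1)$ satisfying \eqref{eq:rep} and
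\begin{equation}\label{eq:super}
a_0^{p_0}a_1^{p_1}\ge p_0^{p_0}p_1^{p_1}.
\end{equation}
On every half-line from the origin of $\mathbb R^4$, the exceptions form a set of Hausdorff dimension zero.
\item In the symmetric family, $\mu$ is absolutely continuous for Lebesgue almost every $(a,b)$ with $\frac12<a<1$ and $ab>1$.
\item In the symmetric family with $a<\frac12$ fixed, $\mu$ is singular for all large $b$.
\end{enumerate}
\end{theorem}

We deduce this from a theorem about a wider class. Logarithms are to base $2$, and $H$ denotes Shannon entropy.

\begin{definition}\label{def:adm}
Let $f_0,\dots,f_k$ be increasing homeomorphisms of $[0,1]$ with finitely many linear pieces. Let $T$ be the random map equal to $f_i$ with probability $p_i>0$. We call $T$ \emph{admissible} if \eqref{eq:rep} holds and $\min_if_i(x)<x<\max_if_i(x)$ on $(0,1)$. A \emph{branch} of $T$ is an affine map of $\mathbb R$ that agrees with some $f_i$ on a nontrivial interval.
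\end{definition}

An admissible $T$ has a unique invariant probability measure $\mu$ on $(0,1)$, which has no atoms (Lemma \ref{lem:basic}). Take independent copies $T_1,T_2,\dots$ of $T$ and an independent point with law $\mu$. Let $G_n$ be the affine map that agrees with $T_n\circ\dots\circ T_1$ near this point. We set
\[
\chi=\EE[\log G_1'],\qquad h=\lim_{n\to\infty}\frac1nH(G_n).
\]
The limit exists by subadditivity, and we shall see that $\chi<0$. For a measure $\eta$, let $\dim_*\eta$ and $\dim^*\eta$ be the infima of the Hausdorff dimensions of Borel sets of positive and of full measure, respectively.

\begin{theorem}\label{thm:main}
Let $\mathcal A$ be a finite set. For $e\in\mathcal A$ fix $\lambda_e>0$ and $c_e,d_e\in\mathbb R$, and put
\[
g_e^u(x)=d_e+u\lambda_e(x-c_e).
\]
There is a set $\mathcal E\subset(0,\infty)$ of Hausdorff dimension zero with the following property. If $u\in(0,\infty)\setminus\mathcal E$ and $T$ is an admissible random map whose branches belong to $\{g_e^u\}_{e\in\mathcal A}$, then
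\[
\dim_*\mu=\dim^*\mu=\min\{1,h/|\chi|\},
\]
and $\mu$ is absolutely continuous whenever $h>|\chi|$.
\end{theorem}

\begin{remark}
If $h<|\chi|$, then $\mu$ is singular, with no exceptional parameters (Lemma \ref{lem:ent}). So for $u\notin\mathcal E$ the type of $\mu$ is determined unless $h=|\chi|$.
\end{remark}

\begin{remark}
The main new steps are the affine core (Theorem \ref{thm:core}) and the inequality $h>|\chi|$ for (AM) (Section \ref{s:AM}). A self-similar structure, with strong separation, was found for some resonant maps in \cite{BS1}. Our splitting into prime loops is modelled on Kesten's irreducible bridges \cite{Ke} and on the regeneration times of \cite{SZ}. Once the core is available we follow the strategy of \cite{Sh,SSS}. Their theorems cannot be quoted directly, because our core has infinitely many maps, and its alphabet changes with $u$ in a way that we do not control.
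\end{remark}

\subsection{Examples}

\subsubsection{Resonant slopes}
By \cite{BS1}, the symmetric family has a singular measure on the arc $b=a^{-2}$, $\frac12<a<\frac{\sqrt5-1}2$. This arc lies in the region of Theorem \ref{thm:AM}(2). Hence exceptions do occur there, but almost every small perturbation of these singular examples is absolutely continuous.

\subsubsection{More maps and more pieces}
Let $T$ be admissible, with no $f_i$ equal to the identity. Write the first branch of each $f_i$ with $c_e=d_e=0$, the last with $c_e=d_e=1$, and the others with $c_e=0$. For $u$ near $1$, the lines $g_e^u$ still fit together into homeomorphisms, with slightly displaced break points. Theorem \ref{thm:main} applies to this family of admissible maps through $T$.

\subsubsection{Problem}
We leave two questions open.
\begin{problem}
Is $\{h=|\chi|\}$ a null set of parameters for (AM)? Are the singular parameters in Theorem \ref{thm:AM}(2) also negligible in the sense of Baire category?
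\end{problem}

\section{The theorems of Hochman and Shmerkin}

Here we state the two results on convolutions that we use without proof. For $t\in\mathbb R$ let $\mathcal D_t$ be the partition of $\mathbb R$ into the cells $[j2^{-t},(j+1)2^{-t})$, $j\in\mathbb Z$. Let $H_t(\eta)$ be the entropy of a compactly supported probability measure $\eta$ with respect to $\mathcal D_t$, and put $H_{s,t}=H_t-H_s$. The following facts are elementary, with absolute constants.
\begin{itemize}
\item[(E1)] Translating $\eta$, or moving each point by at most $2^{-t}$, changes $H_t(\eta)$ by $O(1)$.
\item[(E2)] For $s\le t$, the number $H_{s,t}(\eta)$ is within $O(1)$ of the conditional entropy of $\mathcal D_t$ given $\mathcal D_s$. The latter is concave in $\eta$ and lies in $[0,t-s+O(1)]$.
\item[(E3)] If $\eta$ is carried by $[0,1]$, then $\sum_{k=1}^nH_{k,k+m}(\eta)=mH_n(\eta)+O(m^2)$.
\end{itemize}
We also use that a nonnegative integer-valued variable with mean $r$ has entropy at most $\log(1+r)+2$.

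\begin{theorem}[{\cite[Theorem 2.7]{H}}]\label{thm:H}
For $\varepsilon>0$ and $m\in\mathbb N$ there is $\delta>0$ such that the following holds for all large $n$. Let $\eta,\eta'$ be probability measures on $[0,1]$ with $H_n(\eta*\eta')<H_n(\eta)+\delta n$. Then all but at most $\varepsilon n$ of the integers $k\in[1,n]$ satisfy
\[
H_{k,k+m}(\eta)\ge(1-2\varepsilon)m\quad\text{or}\quad H_{k,k+m}(\eta')\le2\varepsilon m .
\]
\end{theorem}

The conclusion in \cite{H} concerns the components of $\eta$ and $\eta'$ at level $k$. The form above follows by averaging over these components.

\begin{theorem}[{\cite[Lemma 2.1]{Sh}}]\label{thm:Sh}
Let $\eta,\eta'$ be compactly supported probability measures on $\mathbb R$. Suppose that $\dim_*\eta=1$ and that $\widehat{\eta'}(\xi)=\int e^{2\pi i\xi x}d\eta'(x)$ is $O(|\xi|^{-s})$ for some $s>0$. Then $\eta*\eta'$ is absolutely continuous.
\end{theorem}

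\section{The invariant measure and its core}

Throughout this section $T$ is admissible. Let $(\omega_n)_{n\in\mathbb Z}$ be i.i.d.\ with law $p=(p_i)$, and let $\sigma$ be the left shift. For a word $w=w_1\cdots w_n$ put $f_w=f_{w_1}\circ\dots\circ f_{w_n}$ and $p_w=p_{w_1}\cdots p_{w_n}$. Thus the last letter acts first. Write $\omega(m,n]=\omega_{m+1}\cdots\omega_n$. Let $S$ be the finite set consisting of $0$, $1$ and all break points, and choose $L>1$ such that all slopes lie in $[L^{-1},L]$.

\subsection{The invariant measure}
Choose $\delta\in(0,\frac12)$ such that every $f_i^{-1}$ is affine on $[0,\delta]$ and on $[1-\delta,1]$. By \eqref{eq:rep} there is $\zeta\in(0,1)$ with
\[
q_0:=\max_{y=0,1}\sum_ip_if_i'(y)^{-\zeta}<1 .
\]
The next lemma is essentially known (cf.\ \cite{GH,M,CS}). We include a short proof of the form that we need.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
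\item Almost surely $X_m=\lim_{n\to\infty}f_{\omega(m,n]}(x)$ exists and does not depend on $x\in(0,1)$. Its law $\mu$ is the only invariant probability measure on $(0,1)$, and $\mu([0,x])\le(x/\delta)^\zeta$.
\item There are $C,\beta>0$ with $\mu(I)\le C|I|^\beta$ for all intervals $I$.
\item $\chi<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $U\varphi=\sum_ip_i\,\varphi\circ f_i^{-1}$ and
\[
V_0(x)=\min\{x/\delta,1\}^\zeta,\qquad V_1(x)=V_0(1-x),\qquad V=\min\{V_0,V_1\}.
\]
We have $UV_0\le V_0$ everywhere and $UV_0\le q_0V_0$ on $[0,\delta]$, and symmetrically for $V_1$. So $UV\le V$ everywhere, and $UV\le q_0V$ outside $(\delta,1-\delta)$. The continuous increasing map $\min_if_i^{-1}$ lies below the diagonal on $(0,1)$. Hence, for some $m$, every $x\le1-\delta$ has a word $w$ of length $m$ with $f_w^{-1}(x)\le\delta/2$. It follows that $U^mV\le q_1V$ for some $q_1<1$, and therefore $U^nV\le Cq^n$ for some $q<1$. For a compact interval $K\subset(0,1)$ we get
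\begin{equation}\label{eq:sync}
\sum_{|w|=n}p_w|f_w(K)|=\int_0^1U^n1_K\,dx\le C_Kq^n .
\end{equation}

(1) Apply \eqref{eq:sync} to intervals $K$ containing $\frac12$ and all $f_i(\frac12)$. This shows that the limit exists and is independent of $x$. Clearly $X_{m-1}=f_{\omega_m}(X_m)$, so $\mu$ is invariant. Moreover
\[
\PP\big(f_{\omega(0,n]}(\tfrac12)<x\big)\le U^nV_0(x)\le V_0(x).
\]
Thus $\mu([0,x])\le V_0(x)$, and likewise $\mu([x,1])\le V_1(x)$. In particular $\mu(\{0,1\})=0$. Any invariant probability measure $\mu'$ on $(0,1)$ equals $\EE[(f_{\omega(0,n]})_*\mu']$, which tends to $\mu$.

(2) The bounds just proved give $\mu(I)\le V(y)+(|I|/\delta)^\zeta$ for any $y\in I$. Hence
\[
\mu(I)=\sum_{|w|=n}p_w\,\mu(f_w^{-1}I)\le Cq^n+(L^n|I|/\delta)^\zeta .
\]
Take $n$ with $L^n$ comparable to $|I|^{-1/2}$.

(3) Fix $K$ with $\mu(K)>0$ and work on the event $\{X_0\in K\}$. The interval $K_n=f_{\omega(-n,0]}(K)$ contains $X_{-n}$, and \eqref{eq:sync} gives $\limsup\frac1n\log|K_n|\le\log q$ almost surely. The ratio $|K_{n+1}|/|K_n|$ lies in $[L^{-1},L]$, and equals $f_{\omega_{-n}}'(X_{-n})$ unless $K_n$ meets $S$. Since $|K_n|\to0$ and $\mu(S)=0$, the ergodic theorem shows that the exceptional $n$ have density zero. Hence $\frac1n\log|K_n|\to\chi$, and $\chi\le\log q$.
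\end{proof}

From now on we realize $G_n$ as the affine map that agrees with $f_{\omega(0,n]}$ near $X_n$. Then $G_{n+m}=G_n\circ(G_m\circ\sigma^n)$, and $\frac1n\log G_n'\to\chi$ almost surely.

\begin{lemma}\label{lem:ent}
We have $h\le H(p)$ and $\dim^*\mu\le h/|\chi|$. If $\PP(D)>0$, the entropy of $G_n$ under $\PP(\,\cdot\mid D)$ is $nh+o(n)$.
\end{lemma}

\begin{proof}
For $|w|=n$ the homeomorphism $f_w$ has $O(n)$ pieces. So $H(G_n)\le nH(p)+O(\log n)$.

Fix $\varepsilon\in(0,|\chi|)$ and $m$ with $H(G_m)<m(h+\varepsilon)$, and put $\pi(g)=\PP(G_m=g)$. By the ergodic theorem for $\sigma^m$, almost surely
\[
\prod_{0\le j<\lfloor n/m\rfloor}\pi(G_m\circ\sigma^{jm})\ge2^{-n(h+\varepsilon)}\quad\text{for large }n.
\]
At most $2^{n(h+\varepsilon)}$ tuples of maps satisfy this inequality. So there are deterministic sets $\Gamma_n$ of $O(2^{n(h+\varepsilon)})$ affine maps such that almost surely $G_n\in\Gamma_n$ for large $n$. Since $X_0\in G_n([0,1])$ and eventually $G_n'\le2^{n(\chi+\varepsilon)}$, we obtain $\dim^*\mu\le(h+\varepsilon)/(|\chi|-\varepsilon)$.

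The variable $G_n$ takes at most exponentially many values. The sets $\Gamma_n$ therefore bound its entropy $H_D$ under $\PP(\,\cdot\mid D)$ by $nh+o(n)$. The same bound holds for $D^c$. The lower bound follows from $H(G_n)\le1+\PP(D)H_D+\PP(D^c)H_{D^c}$.
\end{proof}

\subsection{The affine core}

\begin{theorem}\label{thm:core}
Let $2^\chi<\theta<1$. There are an open interval $J\subset(0,1)$ with $\mu(J)>0$ and a set $\mathcal C$ of nonempty words with the following properties.
\begin{enumerate}
\item For $w\in\mathcal C$ we have $f_w(J)\subset J$, and $f_w$ agrees on $J$ with a composition $g_w$ of $|w|$ branches such that $g_w'\le\theta^{|w|}$.
\item $\sum_{w\in\mathcal C}p_w=1$ and $\ell:=\sum_{w\in\mathcal C}|w|p_w<\infty$.
\item If $W_1,W_2,\dots$ are i.i.d.\ with law $(p_w)_{w\in\mathcal C}$, then $\lim_ng_{W_1}\circ\dots\circ g_{W_n}(0)$ has law $\mu_J:=\mu(\,\cdot\mid J)$.
\item $\EE[\log g_{W_1}']=\ell\chi$ and $\liminf_n\frac1nH(g_{W_1}\circ\dots\circ g_{W_n})\ge\ell h$.
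\end{enumerate}
\end{theorem}

We call the random affine map $g_{W_1}$ the \emph{affine core} of $T$. Given an open interval $J$, say that a word is \emph{safe} if each of its nonempty suffixes $v$ satisfies
\[
f_v\text{ is affine on }J\text{ with slope at most }\theta^{|v|},\qquad f_v(J)\cap\partial J=\emptyset .
\]
Define the events
\[
A_n=\{X_n\in J\},\qquad B_n=\{\omega(l,n]\text{ is safe for all }l<n\},\qquad D_n=A_n\cap B_n .
\]
The first depends on $(\omega_j)_{j>n}$ and the second on $(\omega_j)_{j\le n}$. Before proving the theorem we choose $J$.

\begin{lemma}\label{lem:J}
There is an open interval $J\subset(0,1)$ for which $\PP(D_0)>0$.
\end{lemma}

\begin{proof}
Let $\phi_n$ be the derivative of $f_{\omega(-n,0]}$ at $X_0$. Almost surely $\phi_n\theta^{-n}\to0$, so this sequence attains its maximum over $n\ge0$. Hence the shifts of the event $F=\{\phi_n\le\theta^n\text{ for all }n\ge0\}$ cover almost every $\omega$, and $\PP(F)>0$.

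By Lemma \ref{lem:basic}(2) and the Borel--Cantelli lemma, $\inf_{n\ge0}\theta^{-n}\operatorname{dist}(X_{-n},S)>0$ almost surely. Also $X_{-n}\ne X_0$ for all $n\ge1$ almost surely on $F$, since otherwise $X_0$ would be the fixed point of one of countably many affine contractions. Choose $n_0$ with $\sum_{n>n_0}2\theta^n<\frac12$. For small $r>0$, the part $F'$ of $F$ on which
\[
\operatorname{dist}(X_{-n},S)>r\theta^n\quad(n\ge0),\qquad |X_{-n}-X_0|>2r\quad(1\le n\le n_0)
\]
has positive probability.

Let $\omega\in F'$, and let $J\ni X_0$ be any open interval of length $r$. Then $J\subset(0,1)$. By induction on $n$, the map $f_{\omega(-n,0]}$ is affine on $J$ with slope $\phi_n$, and its image lies within $r\theta^n$ of $X_{-n}$. For $1\le n\le n_0$ this image misses $\partial J$.

Now pick $t\in[0,r)$ uniformly at random, and let $J$ be the component of $\mathbb R\setminus(t+r\mathbb Z)$ containing $X_0$. The grid $t+r\mathbb Z$ comes within $r\theta^n$ of $X_{-n}$ with probability at most $2\theta^n$. So $\omega$ belongs to the event $D_0$ of this $J$ for at least half of the values of $t$. By Fubini's theorem, some fixed $t$ works for a set of $\omega$ of positive probability. One of the finitely many components of that grid in $(0,1)$ is the required interval.
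\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
Take $J$ from Lemma \ref{lem:J}. A \emph{loop} is a nonempty safe word $w$ with $f_w(J)\subset J$. It is \emph{prime} if it is not a concatenation of two loops. Let $\mathcal C$ be the set of prime loops. Then (1) holds.

If $w$ is safe and $w'$ is a loop, then $ww'$ is safe. If $w$ is nonempty and safe and $f_w(J)$ meets $J$, then $w$ is a loop, because the interval $f_w(J)$ misses $\partial J$. These two facts, with $X_m=f_{\omega(m,n]}(X_n)$, give for $m<n$
\begin{equation}\label{eq:regen}
D_m\cap D_n=B_m\cap\{\omega(m,n]\text{ is a loop}\}\cap A_n .
\end{equation}

On $D_0$ let $0=\tau_0<\tau_1<\cdots$ be the successive times $n\ge0$ at which $D_n$ occurs. They are finite by Poincar\'e recurrence. By \eqref{eq:regen}, $W_j=\omega(\tau_{j-1},\tau_j]$ is a loop. It is prime: if it split into two loops at a time $l$, then $A_l$ would hold, and \eqref{eq:regen} would give $D_l$.

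Conversely, let $w^1,\dots,w^n\in\mathcal C$ have total length $m$, and suppose that $B_0$ and $A_m$ hold and $\omega(0,m]=w^1\cdots w^n$. By \eqref{eq:regen}, $D_l$ holds at both ends of each $w^j$, and by primality it holds at no time in between. Thus
\[
D_0\cap\{W_1=w^1,\dots,W_n=w^n\}=B_0\cap\{\omega(0,m]=w^1\cdots w^n\}\cap A_m .
\]
The three events on the right are independent, so this event has probability $\PP(D_0)p_{w^1}\cdots p_{w^n}$. Under $\PP(\,\cdot\mid D_0)$ the $W_j$ are therefore i.i.d.\ with law $(p_w)_{w\in\mathcal C}$. Kac's formula gives $\ell=1/\PP(D_0)$, which proves (2).

We continue under $\PP(\,\cdot\mid D_0)$. The point $X_0$ has law $\mu_J$, since it is independent of $B_0$ under $\PP$. Also
\[
G_{\tau_n}=g_{W_1}\circ\dots\circ g_{W_n},\qquad X_0=G_{\tau_n}(X_{\tau_n}).
\]
This proves (3) and, as $\tau_n/n\to\ell$, the first part of (4). With probability tending to $1$, the map $G_{\lfloor n\ell\rfloor}$ is obtained by composing $G_{\tau_n}$ with at most $\varepsilon n$ branches or inverse branches. Hence $H(G_{\lfloor n\ell\rfloor})\le H(G_{\tau_n})+O(\varepsilon n)+o(n)$ for every $\varepsilon>0$. Lemma \ref{lem:ent} now completes (4).
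\end{proof}

The core determines the regularity of $\mu$. Almost surely $X_n\in J$ for some $n\ge0$, so
\begin{equation}\label{eq:dom}
\mu\le\sum_wp_w\,(f_w)_*\mu_J,
\end{equation}
where the sum runs over all finite words. Each $f_w$ is bi-Lipschitz. Hence $\dim_*\mu\ge\dim_*\mu_J$, and $\mu$ is absolutely continuous if $\mu_J$ is.

\section{Proof of Theorem \ref{thm:main}}

We shall write $\mu_J$ as an average of infinite convolutions. The first subsection estimates the dimension of such measures. The next two construct $\mathcal E$ from the maps $g_e^u$ alone, so that it does not depend on the core.

\subsection{Random convolutions}
Let $(\rho_j,\eta_j)_{j\ge1}$ be an i.i.d.\ sequence with countably many possible values, called the \emph{environment}. We assume that $0<\rho_j\le\theta<1$, that $\kappa:=-\EE[\log\rho_1]<\infty$, and that $\eta_j$ is a probability measure carried by at most $K$ points of $[-1,1]$, where $K$ is a constant. Put $r_n=\rho_1\cdots\rho_n$. Given the environment, let $Y_j$ be independent with laws $\eta_j$, and let $\nu$ be the law of $\sum_{j\ge1}r_{j-1}Y_j$.

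The environment is \emph{separated} if there is $A\in\mathbb N$ such that almost surely, for all large $n$,
\begin{equation}\label{eq:sep}
\Big|\sum_{j=1}^nr_{j-1}(y_j-y_j')\Big|\ge2^{-An}\quad\text{for all distinct }y,y'\in\prod_{j=1}^n\operatorname{supp}\eta_j .
\end{equation}

\begin{proposition}\label{prop:dim}
For a separated environment, $\dim_*\nu\ge\min\{1,\EE[H(\eta_1)]/\kappa\}$ almost surely.
\end{proposition}

For environments with finitely many values this follows from \cite[Theorems 1.2 and 1.3]{SSS}. Steps 3 and 4 below adapt the argument of \cite{H}.

\begin{proof}
Replacing $Y_j$ by $(1-\theta)(Y_j+1)/4$, we may assume that $Y_j\ge0$ and that $\nu$ is carried by $[0,\frac12]$. Put $S_n=-\log r_n$. Let $\nu_n$ be the law of $\sum_{j\le n}r_{j-1}Y_j$, and let $\nu^{(n)}$ be the measure $\nu$ of the environment shifted $n$ times. Then $\nu$ is the convolution of $\nu_n$ with the image of $\nu^{(n)}$ under $x\mapsto r_nx$. By (E1) and (E2), for $t\ge0$,
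\begin{equation}\label{eq:super-add}
H_{S_n,S_n+t}(\nu)\ge H_t(\nu^{(n)})-O(1),\qquad H_{S_n}(\nu_n)=H_{S_n}(\nu)+O(1).
\end{equation}

\emph{Step 1: entropy dimension.} By \eqref{eq:super-add}, $H_{S_n}(\nu)$ is superadditive up to a constant, and it lies in $[0,S_n+O(1)]$. Kingman's theorem gives $\alpha\in[0,1]$ with $H_{S_n}(\nu)/n\to\alpha\kappa$ almost surely and in $L^1$. Since $S_n/n\to\kappa$, we get $H_t(\nu)/t\to\alpha$ almost surely.

\emph{Step 2: $\dim_*\nu\ge\alpha$.} Fix $m\ge2$. For $k\ge0$ let $Z_k$ be the sum of $r_{j-1}Y_j$ over $km<j\le(k+1)m$. Let $\pi_k$ be the mass that the law of $Z_k$, given the environment, assigns to the cell of length $r_{(k+1)m}$ containing $Z_k$. Put $L_k=\lfloor-\log\pi_k\rfloor$, and let $\varpi_k$ be the probability, given the environment, of the observed value of $L_k$.

By scaling, the pairs $(L_k,\varpi_k)$ are i.i.d.\ under the joint law of the environment and the $Y_j$. We have
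\[
\EE[H_{S_m}(\nu)]-O(1)\le\EE[L_0]\le m\log K,\qquad -\EE[\log\varpi_0]\le H(L_0)=O(\log m).
\]
Condition on the environment and on all the $L_k$. The $Z_k$ remain independent, and $Z_k$ falls in any given cell of length $r_{(k+1)m}$ with probability at most $2^{-L_k}/\varpi_k$. Let $\nu^L$ be the resulting law of $\sum_kZ_k$.

If this sum is within $r_{nm}$ of a point $x$, then $Z_0+\dots+Z_k$ is within $2r_{(k+1)m}$ of $x$ for every $k<n$. Given $Z_0,\dots,Z_{k-1}$, this confines $Z_k$ to five cells. Therefore
\[
\sup_x\nu^L([x-r_{nm},x+r_{nm}])\le\prod_{k<n}\frac{5\cdot2^{-L_k}}{\varpi_k}.
\]
The law of large numbers and the mass distribution principle give, almost surely,
\[
\dim_*\nu^L\ge\frac{\EE[H_{S_m}(\nu)]-O(\log m)}{m\kappa}.
\]
The measure $\nu$ is an average of the $\nu^L$, so it obeys the same bound. Let $m\to\infty$.

It remains to exclude the case where $\alpha<1$ and $\alpha\kappa<\EE[H(\eta_1)]$. Assume both inequalities.

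\emph{Step 3: few scales are saturated.} Call $k\in\mathbb N$ \emph{saturated} for $\nu$ if $H_{k,k+m}(\nu)\ge\frac{1+\alpha}2m$. We claim that for each $\varepsilon>0$ there is $m$ such that almost surely the saturated $k$ have upper density less than $\varepsilon$.

Fix $\gamma>0$. Call an index $j$ \emph{good} if
\[
-\log\rho_j\le\gamma m\quad\text{and}\quad H_{(1-\gamma)m}(\nu^{(j)})\ge(\alpha-2\gamma)m .
\]
Let $j(k)$ be the least $j$ with $S_j\ge k$, and put $\Delta_k=H_{k,k+m}(\nu)/m-\alpha+3\gamma$. For large $m$, \eqref{eq:super-add} and (E2) show that $\Delta_k\ge0$ whenever $j(k)$ is good. By the ergodic theorem, the remaining $k$ have upper density at most
\[
\kappa^{-1}\EE[\,1-\log\rho_1\,;\ 1\text{ is not good}\,].
\]
By Step 1 this is less than $\gamma$ for large $m$. Now $\Delta_k\ge-1$ always, $\Delta_k\ge\frac{1-\alpha}2$ for saturated $k$, and the averages of $\Delta_k$ tend to $3\gamma$ by (E3). So the saturated $k$ have upper density at most $8\gamma/(1-\alpha)$. This proves the claim.

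\emph{Step 4: growth of entropy.} With $A$ as in \eqref{eq:sep}, define $\beta>0$ by $3\beta A=\EE[H(\eta_1)]-\alpha\kappa$. Choose $\varepsilon<\min\{\frac{1-\alpha}4,\frac\beta5\}$, then $m$ from Step 3, and then $\delta$ from Theorem \ref{thm:H}. The measure $\nu^{(n)}$ has the same distribution as $\nu$. With probability tending to $1$ it thus has at most $\varepsilon An$ saturated scales in $[1,An]$. In that case, for large $n$, every probability measure $\eta'$ on $[0,1]$ satisfies
\begin{equation}\label{eq:grow}
H_{An}(\eta')\ge\beta An\ \Longrightarrow\ H_{An}(\nu^{(n)}*\eta')\ge H_{An}(\nu^{(n)})+\delta An .
\end{equation}
Indeed, if the conclusion fails, Theorem \ref{thm:H} gives $H_{k,k+m}(\eta')\le2\varepsilon m$ for all but $2\varepsilon An$ scales. Then $H_{An}(\eta')\le4\varepsilon An+O(m)<\beta An$ by (E3).

For $I\in\mathcal D_{S_n}$ with $\nu_n(I)>0$, let $\eta_I'$ be $\nu_n(\,\cdot\mid I)$ rescaled to $[0,1)$. By \eqref{eq:sep} and \eqref{eq:super-add}, almost surely for large $n$,
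\[
\sum_I\nu_n(I)H_{An}(\eta_I')=H_{S_n,S_n+An}(\nu_n)=\sum_{j\le n}H(\eta_j)-H_{S_n}(\nu_n)=(3\beta+o(1))An .
\]
Each $H_{An}(\eta_I')$ is at most $An$. So the cells with $H_{An}(\eta_I')\ge\beta An$ have total mass at least $\beta$ for large $n$. We apply \eqref{eq:grow} to these cells. For the others we use $H_{An}(\nu^{(n)}*\eta_I')\ge H_{An}(\nu^{(n)})-O(1)$. By (E1) and (E2), with probability tending to $1$,
\[
H_{S_n,S_n+An}(\nu)\ge\sum_I\nu_n(I)H_{An}(\nu^{(n)}*\eta_I')-O(1)\ge H_{An}(\nu^{(n)})+\beta\delta An-O(1).
\]
Divide by $An$ and take limits in probability. Step 1 gives $\alpha\ge\alpha+\beta\delta$, a contradiction.
\end{proof}

\subsection{Exponential separation}
For a word $v=e_1\cdots e_n$ over $\mathcal A$ write
\[
g_v^u(x)=g_{e_1}^u\circ\dots\circ g_{e_n}^u(x)=\lambda_vu^nx+t_v(u).
\]
Here $t_v$ is a polynomial of degree at most $n$ with constant term $d_{e_1}$. Let $\mathcal F(K,s)$ be the set of holomorphic functions on the disc $\{|z|<s\}$ that are bounded by $K$ and have a Taylor coefficient at $0$ of index at most $K$ and modulus at least $1/K$. Let $\mathcal P_n(K,s)$ consist of the polynomials $t_v-t_{v'}\in\mathcal F(K,s)$ with $|v|=|v'|\le n$. The following is a version of the higher order transversality used in \cite{H}.

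\begin{lemma}\label{lem:sep}
There is a set $\mathcal E_1$ of Hausdorff dimension zero such that, for $u\in(0,\infty)\setminus\mathcal E_1$, $s>u$ and $K\in\mathbb N$, there is $A$ with $|R(u)|\ge2^{-An}$ for all large $n$ and all $R\in\mathcal P_n(K,s)$.
\end{lemma}

\begin{proof}
Decreasing $s$ enlarges $\mathcal P_n(K,s)$. So it suffices to fix $K$ and rationals $0<s_0<s$, and to consider $u\le s_0$.

By Montel's theorem $\mathcal F=\mathcal F(K,s)$ is compact for locally uniform convergence, and $0\notin\mathcal F$. Given $R_0\in\mathcal F$, choose a circle about $0$, of radius in $(s_0,s)$, on which $R_0$ has no zero. All $R$ near $R_0$ are uniformly bounded below in modulus on this circle, and have the same number $d$ of zeros $z_1,\dots,z_d$ inside it. Apply the minimum principle to $R(z)/\prod_i(z-z_i)$, and take a finite cover of $\mathcal F$. We obtain $D\in\mathbb N$ such that every $R\in\mathcal F$ has zeros $z_1,\dots,z_d$, with $0\le d\le D$, for which
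\[
|R(z)|\ge D^{-1}\prod_{i=1}^d|z-z_i|\qquad(|z|\le s_0).
\]
Thus for large $n$ the set $\{u\in(0,s_0]:|R(u)|<2^{-An}\}$ is covered by $D$ intervals of length $2(D2^{-An})^{1/D}$. Since $\#\mathcal P_n(K,s)\le n(\#\mathcal A)^{2n}$, the $u$ at which the conclusion fails for a given $A$ form a set of dimension at most $2D\log(\#\mathcal A)/A$. The intersection of these sets over $A$ has dimension zero.
\end{proof}

\subsection{An Erd\H os--Kahane estimate}
For $\kk\in\mathbb Z_{\ge0}^{\mathcal A}$ put $|\kk|=\sum_ek_e$ and $q_\kk(u)=\prod_e(u\lambda_e)^{-k_e}$. Let $\|x\|$ be the distance from $x$ to $\mathbb Z$. We run the counting argument of Erd\H os \cite{E} and Kahane \cite{Ka} over all sequences of exponents at once. This makes the exceptional set independent of their distribution.

\begin{lemma}\label{lem:EK}
There is a set $\mathcal E_2$ of Hausdorff dimension zero such that the following holds for $u\in(0,\infty)\setminus\mathcal E_2$. Let $0<\theta<1$, and let $\kk_1,\kk_2,\dots$ be i.i.d.\ nonzero vectors with $\EE|\kk_1|<\infty$ and $q_{\kk_1}(u)\ge\theta^{-|\kk_1|}$ almost surely. Then there is $\delta>0$ such that almost surely, for all large $\xi$,
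\[
\#\{i\ge0:\|\xi/q_{\kk_1+\dots+\kk_i}(u)\|\ge\delta\}\ge\delta\log\xi .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: bad chains.} Fix integers $B,M\ge2$ and rationals $\theta,\varepsilon\in(0,1)$. Put $\delta_0=(6B)^{-2M}/10$, and choose $l=l(\varepsilon)$ with $\sum_{|\kk|\ge l}2^{-\varepsilon|\kk|}\le\frac14$. Consider $u$ such that $u\lambda_e\ge1/B$ for all $e$.

A \emph{chain} for $u$ consists of vectors $\kk_1,\dots,\kk_n$, $n\ge2$, and numbers $\xi_0>\dots>\xi_n\ge1$ such that
\[
m_i:=|\kk_i|\ge l,\qquad \xi_{i-1}/\xi_i=q_{\kk_i}(u)\ge\theta^{-m_i}.
\]
Its \emph{weight} is $N=\sum_im_i$. An index $i\in[1,n-1]$ is \emph{regular} if $m_i,m_{i+1}\le M$ and $\|\xi_{i-1}\|,\|\xi_i\|,\|\xi_{i+1}\|<\delta_0$. The chain is \emph{bad} if
\begin{equation}\label{eq:bad}
m_1\le N/2,\qquad \xi_{n-1}\le2^{\varepsilon N},\qquad\sum_{i\text{ irregular}}(m_i+m_{i+1})\le\varepsilon N .
\end{equation}
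Let $\mathcal Z_N$ be the set of $u$ that have a bad chain of weight $N$.

\emph{Step 2: covering $\mathcal Z_N$.} Take chains $(\xi_i)$ and $(\xi_i')$ for $u$ and $u'$ with the same vectors. Suppose that $|\xi_i-\xi_i'|$ and $|\xi_{i+1}-\xi_{i+1}'|$ are at most $\Delta\le1$, and let $x=\max\{\xi_{i+1},\xi_{i+1}'\}$. The four numbers involved are at least $x/2$, so $|\ln(\xi_j/\xi_j')|\le2\Delta/x$ for $j=i,i+1$. Since $q_\kk(u)/q_\kk(u')=(u'/u)^{|\kk|}$, we get
\begin{equation}\label{eq:u}
|\ln(u/u')|\le4\Delta/x .
\end{equation}
If $i\ge1$, it follows that $|\ln(\xi_{i-1}/\xi_{i-1}')|\le6m_i\Delta/x$. Both $\xi_{i-1}$ and $\xi_{i-1}'$ are at most $B^{m_i+m_{i+1}}x$, so
\begin{equation}\label{eq:next}
|\xi_{i-1}-\xi_{i-1}'|\le(6B)^{m_i+m_{i+1}}\Delta .
\end{equation}

Let $K_i$ be an integer nearest to $\xi_i$. We count the possible data of a bad chain of weight $N$. By the choice of $l$, there are at most $2^{\varepsilon N}$ choices for the vectors together with the set of irregular indices. There are at most $4\cdot4^{\varepsilon N}$ choices for $(K_{n-1},K_n)$. Given $K_i$ and $K_{i+1}$, inequality \eqref{eq:next} with $\Delta=1$ leaves at most $(7B)^{m_i+m_{i+1}}$ choices for $K_{i-1}$. If $i$ is regular we may take $\Delta=2\delta_0$, which leaves at most one.

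So there are at most $4(56B)^{\varepsilon N}$ choices of the vectors and $(K_0,K_1)$. By \eqref{eq:u} and $\xi_1\ge\theta^{-N/2}$, each choice determines $\ln u$ to within $4\theta^{N/2}$. Hence $\limsup_N\mathcal Z_N$ has dimension at most $2\varepsilon\log(56B)/\log(1/\theta)$, and
\[
\mathcal E_2=\bigcup_{B,\theta}\ \bigcap_\varepsilon\ \bigcup_M\ \limsup_{N\to\infty}\mathcal Z_N
\]
has dimension zero.

\emph{Step 3: random chains.} Let $u$, $\theta$ and $(\kk_i)$ be as in the statement. Increase $\theta$ to a rational below $1$, and fix $B\ge2$ with $u\lambda_e\ge1/B$ for all $e$. There is $\varepsilon$ such that, for every $M$, we have $u\notin\mathcal Z_N$ for large $N$. Grouping the $\kk_i$ into sums of $l(\varepsilon)$ consecutive terms, we may assume that $m_i=|\kk_i|\ge l$. Choose $M$ with
\[
\EE[m_1+m_2\,;\ \max\{m_1,m_2\}>M]<\varepsilon\,\EE[m_1]/2 .
\]
Put $\xi_i=\xi/q_{\kk_1+\dots+\kk_i}(u)$, and let $n$ be the last index with $\xi_n\ge1$. For large $\xi$ this is a chain, and $n\to\infty$ as $\xi\to\infty$.

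Almost surely $N\sim n\EE[m_1]$ and $m_n+m_{n+1}=o(n)$. Since $\xi_{n-1}\le B^{m_n+m_{n+1}}$, the first two conditions in \eqref{eq:bad} hold for large $\xi$. The third must then fail. By the ergodic theorem, the indices with $\max\{m_i,m_{i+1}\}>M$ eventually contribute at most $\varepsilon N/2$ to its sum. So at least $\varepsilon N/(4M)$ other indices are irregular, and $\|\xi_i\|\ge\delta_0$ for at least $\varepsilon N/(12M)$ values of $i$. Finally, $\log\xi\le(N+m_{n+1})\log B\le2N\log B$ for large $\xi$.
\end{proof}

\subsection{The end of the proof of Theorem \ref{thm:main}}
Let $\mathcal E=\mathcal E_1\cup\mathcal E_2$ and $u\notin\mathcal E$. By Lemma \ref{lem:ent} and \eqref{eq:dom}, it suffices to prove the lower bound on the dimension and the absolute continuity for $\mu_J$. We may assume $h>0$. Fix $h_1\in(0,h)$, and take the core of Theorem \ref{thm:core}.

\emph{Step 1: disintegration.} For each $w\in\mathcal C$ fix a word $v(w)\in\mathcal A^{|w|}$ with $g_w=g^u_{v(w)}$. Given $N\in\mathbb N$, form the i.i.d.\ \emph{blocks}
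\[
v_j=v(W_{(j-1)N+1})\cdots v(W_{jN}).
\]
Their slopes $\rho_j=\lambda_{v_j}u^{|v_j|}$ satisfy $\rho_j\le\theta^{|v_j|}$ and $\kappa=-\EE[\log\rho_1]=N\ell|\chi|$. The measure $\mu_J$ is the law of $\sum_jr_{j-1}t_{v_j}(u)$. We have $|t_{v_j}(u)|\le1$, because $g^u_{v_j}$ contracts $J$ into itself.

Let $M\in\mathbb N$. The \emph{type} of a block of length at most $M$ consists of its first letter and the vector in $\mathbb Z_{\ge0}^{\mathcal A}$ that counts its letters. The type of a longer block is the block itself. In both cases the type determines the count vector, and hence $\rho_j$.

Let $\eta_j$ be the conditional law of $t_{v_j}(u)$ given the type of $v_j$. It has at most $(\#\mathcal A)^M$ atoms. Thus $(\rho_j,\eta_j)$ is an environment, and $\mu_J=\EE[\nu]$. The entropy of the type is at most
\[
\#\mathcal A\,\big(\log(1+N\ell)+2\big)+\big(1+\EE[\,|v_1|\,;\,|v_1|>M\,]\big)\log\#\mathcal A .
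\]
Moreover $\EE[H(\eta_1)]\ge H(g^u_{v_1})-H(\text{type})$. By Theorem \ref{thm:core}(4) we can choose first $N$ and then $M$ so large that
\begin{equation}\label{eq:choice}
\EE[H(\eta_1)]>N\ell h_1=\kappa h_1/|\chi| .
\end{equation}

\emph{Step 2: separation.} For each type and each atom of its conditional law, fix a block of that type which gives this atom. Let $y\ne y'$ be as in \eqref{eq:sep}, with representing blocks $\bar v_j,\bar v_j'$. Let $i$ be the first index with $y_i\ne y_i'$. The sum in \eqref{eq:sep} equals $r_{i-1}R(u)$, where
\[
R(z)=t_{\bar v_i\cdots\bar v_n}(z)-t_{\bar v_i'\cdots\bar v_n'}(z)=\sum_{j=i}^n\lambda_{\bar v_i\cdots\bar v_{j-1}}\,z^{|\bar v_i\cdots\bar v_{j-1}|}\,Q_j(z)
\]
and $Q_j=t_{\bar v_j}-t_{\bar v_j'}$. Since $Q_j=0$ for blocks longer than $M$, all the $Q_j$ belong to one finite set of polynomials.

On the disc $|z|<s:=u\theta^{-1/2}$, the factor in front of $Q_j$ has modulus at most $\theta^{(j-i)/2}$. So $R$ is uniformly bounded there. Blocks of the same type have the same first letter, so $Q_j(0)=0$ for every $j$. Hence $R$ and $Q_i$ have the same coefficients up to degree $|\bar v_i|$, while $Q_i\ne0$ and $\deg Q_i\le|\bar v_i|\le M$.

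It follows that $R\in\mathcal P_{|v_1\cdots v_n|}(K,s)$ for a deterministic $K$. By Lemma \ref{lem:sep}, the left side of \eqref{eq:sep} is at least $r_n2^{-A|v_1\cdots v_n|}$ for large $n$. By the law of large numbers the environment is separated. Proposition \ref{prop:dim} and \eqref{eq:choice} now give $\dim_*\mu_J\ge\min\{1,h_1/|\chi|\}$. Letting $h_1\uparrow h$ proves the dimension formula.

\emph{Step 3: absolute continuity.} Suppose $h>|\chi|$ and take $h_1=|\chi|$, so that $\EE[H(\eta_1)]>\kappa$. Fix a type of positive probability whose conditional law $\eta_*$ has two atoms, at distance $\gamma>0$. Mark each block of this type, independently, with a positive probability so small that
\[
\EE[H(\eta_1)\,;\ v_1\text{ is unmarked}]>\kappa .
\]
Given the types and marks, we have $\nu=\nu'*\nu''$, where $\nu'$ and $\nu''$ are the laws of the unmarked and the marked part of $\sum_jr_{j-1}Y_j$.

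The measure $\nu'$ belongs to the environment in which $\eta_j$ is replaced by the Dirac mass at $0$ for marked $j$. This environment is i.i.d.\ and is still separated. Hence $\dim_*\nu'=1$ almost surely, by Proposition \ref{prop:dim}.

Let $j_0<j_1<\cdots$ be the marked indices, and let $\kk_i$ count the letters in the blocks $v_j$ with $j_{i-1}\le j<j_i$. These vectors are i.i.d., have finite mean by Wald's identity, and satisfy
\[
q_{\kk_i}(u)\ge\theta^{-|\kk_i|},\qquad r_{j_i-1}=r_{j_0-1}/q_{\kk_1+\dots+\kk_i}(u).
\]
There is $c\in(0,1)$ with $|\widehat{\eta_*}(\xi)|\le1-c\|\gamma\xi\|^2$ for all $\xi$. By Lemma \ref{lem:EK}, almost surely for large $|\xi|$,
\[
|\widehat{\nu''}(\xi)|=\prod_{i\ge0}|\widehat{\eta_*}(r_{j_i-1}\xi)|\le(1-c\delta^2)^{\delta\log(\gamma r_{j_0-1}|\xi|)}.
\]
This is power decay. By Theorem \ref{thm:Sh}, $\nu$ is almost surely absolutely continuous, and hence so is $\mu_J=\EE[\nu]$. \qed

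\section{Proof of Theorem \ref{thm:AM}}\label{s:AM}

Fix a half-line of slopes, parametrized by $u>0$. The four branches of (AM) have the form $g_e^u$, where $c_e=d_e\in\{0,1\}$ is the fixed point of the branch. Under \eqref{eq:rep} the random map is admissible. The next lemma bounds both $|\chi|$ and $h$ in terms of the time spent in the central interval $I_*=(x_1,x_0)$. The unknown mass $\mu(I_*)$ cancels when the two bounds are compared.

\begin{lemma}\label{lem:AM}
Assume \eqref{eq:rep}. Then $x_1<x_0$ and
\begin{equation}\label{eq:chi}
|\chi|<-\mu(I_*)\,(p_0\log a_0+p_1\log a_1).
\end{equation}
If $u$ lies outside a countable set, which depends only on the half-line, then also
\begin{equation}\label{eq:h}
h\ge\mu(I_*)H(p).
\end{equation}
\end{lemma}

\begin{proof}
We have $\chi=\int\psi\,d\mu$, where $\psi=p_0\log f_0'+p_1\log f_1'$. By \eqref{eq:rep}, $\psi$ is positive to the left of both break points and to the right of both. If $x_0\le x_1$, then $\psi=p_0\log b_0+p_1\log b_1>0$ between them, which contradicts $\chi<0$. So $x_1<x_0$, and $\psi=p_0\log a_0+p_1\log a_1$ on $I_*$. Also $\mu([0,x_1])>0$, because $\mu\ge p_0^n(f_0^n)_*\mu$ and $f_0^n\to0$ on $(0,1)$. This gives \eqref{eq:chi}.

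For a word $v=e_1\cdots e_n$, summation by parts yields
\[
t_v(z)=c_{e_1}+\sum_{k=1}^{n-1}(c_{e_{k+1}}-c_{e_k})\lambda_{e_1\cdots e_k}z^k-c_{e_n}\lambda_vz^n .
\]
The constant term and the signs of the other coefficients determine $(c_{e_1},\dots,c_{e_n})$. Exclude the countably many $u$ that are roots of a nonzero difference $t_v-t_{v'}$. Let $\epsilon_k\in\{0,1\}$ be the fixed point of the branch of $f_{\omega_k}$ at $X_k$. Then $G_n(0)$ determines $(\epsilon_1,\dots,\epsilon_n)$.

The variables $X_k$ and $\epsilon_{k+1},\dots,\epsilon_n$ are functions of $(\omega_j)_{j>k}$, and $\omega_k$ is independent of this sequence. When $X_k\in I_*$ we have $\epsilon_k=\omega_k$. By the chain rule,
\[
H(G_n)\ge\sum_{k=1}^nH(\epsilon_k\mid\epsilon_{k+1},\dots,\epsilon_n)\ge\sum_{k=1}^nH\big(\epsilon_k\mid(\omega_j)_{j>k}\big)\ge n\,\mu(I_*)H(p).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AM}]
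Condition \eqref{eq:super} says that $-p_0\log a_0-p_1\log a_1\le H(p)$. By Lemma \ref{lem:AM}, it implies $h>|\chi|$ for all but countably many $u$. Theorem \ref{thm:main} then gives the assertion about half-lines.

The limit defining $X_0$ is jointly Borel in $\omega$ and the slopes. So $\mu$ depends measurably on the slopes, and the slopes for which it is absolutely continuous form a Borel set. Fubini's theorem in polar coordinates on $\mathbb R^4$ proves (1). In the symmetric family \eqref{eq:super} means $a\ge\frac12$, and the same argument in the $(a,b)$-plane proves (2).

For (3), put $q=\mu([0,x_1])$. By symmetry and uniqueness, $q=\mu([x_0,1])$ as well. Hence
\[
\chi=(1-q)\log a+q\log b .
\]
The maps $f_0^{-1}$ and $f_1^{-1}$ are linear on $[0,ax_0]$ and $[0,bx_1]$, respectively. As $b\to\infty$ we have $x_0\to1$ and $bx_1\to1-a$. So for large $b$, Lemma \ref{lem:basic} applies with $\delta=a/2$ and any fixed $\zeta\in(0,1)$ such that $a^{-\zeta}\le\frac32$. Since $x_1\le1/b$, we obtain $q=O(b^{-\zeta})$, and thus $|\chi|\to\log(1/a)>1$. By Lemma \ref{lem:ent}, $\dim^*\mu\le1/|\chi|<1$ for large $b$, so $\mu$ is singular.
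\end{proof}

\end{document}
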